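\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The noise gap problem for entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that every entangled quantum state, when mixed with white noise, becomes Bell local for all measurements strictly before it becomes separable. This holds for any number of parties and in all finite dimensions. The reason is that every separable state of full rank has a neighbourhood, of explicit size, in which all states have a local hidden state model. We also show that no Bell inequality yields an optimal entanglement witness.
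\end{abstract}

\section{Introduction}\label{sec1}

Entanglement and Bell nonlocality, as distinguished by Werner \cite{Wer89}, are defined in the following setting. Let $H=H_1\otimes\dots\otimes H_n$ ($n\ge 2$) be a tensor product of complex Hilbert spaces, of finite total dimension $D$. A {\em state} is a positive semidefinite operator on $H$ of trace one. It is {\em separable} if it is a convex combination of projections onto product vectors $\alpha_1\otimes\dots\otimes\alpha_n$, and {\em entangled} otherwise. A {\em measurement} (POVM) of the $j$th party is a finite family $M=(M_a)$ of positive semidefinite operators on $H_j$ whose sum is the identity $I$. The state $\rho$ is {\em local} if there are a probability measure $\mu$ and probability vectors $r_j(\cdot|M,\xi)$ such that
\begin{equation}\label{1.1}
\tr\big[\rho\,(M^1_{a_1}\otimes\dots\otimes M^n_{a_n})\big]=\int\prod_{j=1}^n r_j(a_j|M^j,\xi)\,\mu(\dd\xi)
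\end{equation}
for all measurements $M^1,\dots,M^n$ and all outcomes. A local state violates no Bell inequality.

Separable states are local, and the converse is false. To compare the two notions for a given entangled state $\rho$, one adds white noise and considers
$$ \rho(p):=p\rho+(1-p)\frac{I}{D},\qquad 0\le p\le 1.$$
Let $p_{\rm sep}(\rho)$ and $p_{\rm loc}(\rho)$ be the suprema of the numbers $p$ for which $\rho(p)$ is separable and local, respectively. Then $p_{\rm sep}(\rho)\le p_{\rm loc}(\rho)$. By the noise gap problem we mean the question whether this inequality is always strict. In other words: is there any entangled state for which Bell tests detect the entanglement of $\rho(p)$ for as long as it persists?

A gap was found for Werner's unitarily invariant states, in \cite{Wer89} for projective measurements and by Barrett \cite{Bar02} for all measurements. Almeida, Pironio, Barrett, T\'oth, Ac\'{\i}n \cite{APBTA07} found one for maximally entangled states. They also bounded $p_{\rm loc}(\rho)$ from below for all bipartite $\rho$, by a number which depends only on the dimensions and hence does not reach $p_{\rm sep}(\rho)$ when $\rho$ is weakly entangled. Multipartite examples are given in \cite{TA06,BFFHB16}, and individual states can be treated by semidefinite programming \cite{CGRS16,HQVPB16}; we refer to \cite{ADA14} for a survey.

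Most of these models are {\em hidden state models} in the sense of Wiseman, Jones, Doherty \cite{WJD07}, which means that the last party answers by measuring a quantum state depending on $\xi$. A bipartite state without such a model is called {\em steerable}. The exact thresholds for hidden state models are now known for Werner states \cite{Ren24,ZCh24,ZC26c} and for two-qubit states with maximally mixed marginals \cite{Zha26}. For arbitrary states of two qubits and measurements with at most three outcomes, a gap can be read off from a criterion of Song and Bae \cite[Thm. 2(c)]{SB26b}. On the other hand, there are steerable states arbitrarily close to any separable bipartite state whose kernel contains a product vector, as follows from \cite{SB26a,ZC26a} (see also \cite[Thm. 1]{SB26b}). To our knowledge, the noise gap problem for general measurements has remained undecided even for two qubits.

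We answer it here in full generality.

\begin{theorem}\label{T1}
Every entangled state $\rho$ satisfies $p_{\rm sep}(\rho)<p_{\rm loc}(\rho)$.
\end{theorem}

This is a consequence of the next result. In it, and from now on, a hidden state model is understood to use only finitely many values of $\xi$. The precise definition, and that of the Bures distance, are given in Section \ref{sec2}.

\begin{theorem}\label{T2}
Let $\sigma$ be a separable state with smallest eigenvalue $\lambda>0$. Let $\rho$ be a state whose Bures distance $b>0$ from $\sigma$ satisfies
\begin{equation}\label{1.2}
2^{12n}D^{3/2}\,b\,\Big(\log_2\frac{8}{b}\Big)^{n-1}\le\sqrt\lambda.
\end{equation}
Then $\rho$ has a hidden state model for all measurements. In particular, $\rho$ is local.
\end{theorem}

We have not tried to optimize the constant in (\ref{1.2}). The exponent $1/2$ of $\lambda$ is best possible, and the assumption of full rank cannot be omitted. This is shown in Section \ref{sec7}, where we also determine all separable two-qubit states that have a neighbourhood of states with hidden state models. In higher dimensions we leave the corresponding question for singular states open.

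Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec5}. There we show, in addition, that for two parties a gap remains if arbitrary local filters are allowed before the measurements. Section \ref{sec6} concerns the entanglement witnesses obtained from Bell inequalities. Hyllus, G\"uhne, Bru\ss, Lewenstein \cite{HGBL05} showed that, for two qubits, those coming from the CHSH inequality are never optimal, and they proposed to investigate other inequalities, higher dimensions and more parties. We prove non-optimality in all these cases.

All of this rests on one estimate. If $v$ is a product vector, then the entanglement of $v+\varepsilon w$ is in general of order $\varepsilon$. We show that white noise of order $\varepsilon^2$, up to logarithmic factors, already suffices for a hidden state model. Hence each product vector in a decomposition of $\sigma$ can be varied in an arbitrary direction, at a cost of higher order. If $\sigma$ has full rank, these variations reach all nearby states.

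\section{Fundamentals about hidden state models}\label{sec2}

We put $m:=n-1$. Scalar products are linear in the second argument, $|\cdot|$ is the norm of a vector, and $xy^*$ is the operator $u\mapsto\langle y,u\rangle x$. For an operator $B$ we write $\re B:=(B+B^*)/2$, and $\|B\|$ and $\|B\|_2$ denote its operator norm and its Hilbert--Schmidt norm. The {\em Bures distance} of two states $\rho,\sigma$ is
\begin{equation}\label{2.1}
\min\{\|\rho^{1/2}U-\sigma^{1/2}\|_2: U\mbox{ unitary}\}.
\end{equation}
It is at most $2$, and it tends to zero as $\rho\to\sigma$.

A {\em rule} of the $j$th party assigns to each measurement $M$ on $H_j$ complex numbers $h(a|M)$, one for each outcome, in such a way that $\sum_a h(a|M)$ does not depend on $M$. No linearity in $M$ is required. A {\em response} is a rule with nonnegative values and sum $1$. Every rule with nonnegative values is a nonnegative multiple of a response.

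We write ${\bf M}=(M^1,\dots,M^m)$ for measurements of the first $m$ parties and ${\bf a}=(a_1,\dots,a_m)$ for their outcomes. By a {\em family} we mean a map which assigns to each pair $({\bf a},{\bf M})$ a Hermitian operator on $H_n$. A Hermitian operator $A$ on $H$ defines the family
$$ A({\bf a}|{\bf M}):=\tr_{H_1\otimes\dots\otimes H_m}\big[(M^1_{a_1}\otimes\dots\otimes M^m_{a_m}\otimes I)A\big].$$

\begin{definition}\label{D1}
A family $\Phi$ has a {\em hidden state model} if there are a finite set $\Xi$ and, for each $\xi\in\Xi$, responses $r_1(\cdot|\cdot,\xi),\dots,r_m(\cdot|\cdot,\xi)$ and a positive semidefinite operator $\tau_\xi$ on $H_n$ such that
$$ \Phi({\bf a}|{\bf M})=\sum_{\xi\in\Xi}\ \prod_{j=1}^m r_j(a_j|M^j,\xi)\,\tau_\xi\quad\mbox{for all }{\bf a},{\bf M}.$$
A Hermitian operator on $H$ has a hidden state model if its family has one. The set of all such operators is denoted by $\cL$.
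\end{definition}

Local models of entangled states with finitely many hidden values were first constructed in \cite{BHQB15}. A state in $\cL$ is local: after discarding those $\xi$ with $\tau_\xi=0$, we obtain (\ref{1.1}) with $\mu(\{\xi\})=\tr\tau_\xi$ and $r_n(a|M,\xi)=\tr(\tau_\xi M_a)/\tr\tau_\xi$.

The families with a hidden state model form a convex cone, as one sees by taking disjoint unions of index sets. Hence $\cL$ is a convex cone. It contains each product $N_1\otimes\dots\otimes N_n$ of positive semidefinite operators, because $\tr(N_jM_a)$ is a rule with nonnegative values. Thus it contains all separable states. Expanding the product of the operators $N_j+(N_j'-N_j)$, we also get
\begin{equation}\label{2.2}
N_1'\otimes\dots\otimes N_n'-N_1\otimes\dots\otimes N_n\in\cL\qquad\mbox{if }0\le N_j\le N_j'\mbox{ for all }j.
\end{equation}
The cone $\cL$ is invariant under unitary transformations of each factor. It is also mapped into itself if a positive linear map is applied to the last factor, since this map can be applied to the operators $\tau_\xi$.

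The following lemma allows us to correct the errors of an approximate model by adding noise, even if these errors depend nonlinearly on the measurements.

\begin{lemma}\label{L1}
For $j=1,\dots,m$, let $N_j\ge0$ be an operator on $H_j$, put $t_j(a|M):=\tr(N_jM_a)$, and let $h_j$ be a rule with $|h_j|\le t_j$. Let $B$ be an operator on $H_n$ with $\|B\|\le1$. Then the family
$$ 2^m\,t_1\cdots t_m\,I+\re(h_1\cdots h_m\,B),$$
where $t_j$ and $h_j$ are evaluated at $(a_j|M^j)$, has a hidden state model.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_m$ be independent and uniformly distributed in $\{1,i,-1,-i\}$. For each of their values, $u_j:=t_j+\re(\overline\omega_jh_j)$ is a rule with nonnegative values, and $\tau:=I+\re(\omega_1\cdots\omega_mB)$ is positive semidefinite. Therefore the expectation $\E(u_1\cdots u_m\tau)$ has a hidden state model. From $\E\,\omega_j=\E\,\omega_j^2=0$ we get $\E\,u_j=t_j$ and $\E(\omega_ju_j)=h_j/2$, hence
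$$ \E(u_1\cdots u_m\tau)=t_1\cdots t_m\,I+2^{-m}\re(h_1\cdots h_m\,B).$$
It remains to multiply by $2^m$.
\end{proof}

\section{About a universal measure}\label{sec3}

The distribution of the hidden variable must be fixed before the measurement is known. We therefore need a single measure which can be split into parts with arbitrarily prescribed masses and, approximately, with prescribed centroids. We place it on dyadic scales. That different scales compete for hidden states is the mechanism behind the steering results of \cite{SB26a,ZC26a} (compare the discussion after Theorem 1 in \cite{SB26b}). Here we use that finitely many scales can be served at a cost proportional to their number. The device of distributing the unused mass among the outcomes in fixed proportions goes back to Barrett \cite{Bar02}.

\begin{lemma}\label{L2}
For each integer $K\ge0$ there is a finitely supported probability measure $\nu$ on $\C$ with the following property. If $(p_a)$ is a finite probability vector and $y_a\in\C$ are numbers with
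\begin{equation}\label{3.1}
\sum_ap_ay_a=0,\qquad\sum_ap_a|y_a|^2\le1,
\end{equation}
then $\nu=\sum_a\nu_a$ with nonnegative measures $\nu_a$ satisfying $\nu_a(\C)=p_a$ and
\begin{eqnarray}
\Big|\int z\,\nu_a(\dd z)-p_ay_a\Big| &\le& 2^{-K-1}p_a(1+|y_a|^2),\label{3.2}\\
\int|z|^2\,\nu_a(\dd z) &\le& 128\,p_a(1+|y_a|^2)+192(K+1)p_a.\label{3.3}
\end{eqnarray}
\end{lemma}

\begin{proof}
For $k=0,\dots,K$ and $\omega\in\{1,i,-1,-i\}$, let $\nu$ have mass $\frac{3}{16}4^{-k}$ at the point $2^{k+4}\omega$. These masses add up to $1-4^{-K-1}$, and we put the remaining mass at $0$. Then
\begin{equation}\label{3.4}
\int z\,\nu(\dd z)=0,\qquad\int|z|^2\,\nu(\dd z)=192(K+1).
\end{equation}

Let $p_a,y_a$ be given. If $|y_a|\le2^{K+1}$, let $k(a)$ be the smallest integer $k\ge0$ with $|y_a|\le2^{k+1}$, and put $\tilde y_a:=y_a$. Otherwise, put $k(a):=0$ and $\tilde y_a:=0$. In both cases,
\begin{equation}\label{3.5}
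|\tilde y_a|\le2^{k(a)+1},\qquad|\tilde y_a-y_a|\le2^{-K-1}|y_a|^2,\qquad4^{k(a)}\le1+|y_a|^2.
\end{equation}
Let $\nu_a'$ be the measure on the four points $2^{k(a)+4}\omega$ with the masses
$$ \frac{p_a}{8}\left(1+\frac{\re(\overline\omega\,\tilde y_a)}{2^{k(a)+2}}\right).$$
These masses lie between $0$ and $3p_a/16$. Since $\sum_\omega\omega\re(\overline\omega y)=2y$ for $y\in\C$, we have
\begin{equation}\label{3.6}
\nu_a'(\C)=\frac{p_a}{2},\qquad\int z\,\nu_a'(\dd z)=p_a\tilde y_a,\qquad\int|z|^2\,\nu_a'(\dd z)=128\cdot4^{k(a)}p_a.
\end{equation}

For each $k$ we have $\sum_{k(a)=k}p_a\le4^{-k}$. This is trivial for $k=0$. For $k\ge1$ it follows from (\ref{3.1}), because $k(a)=k$ implies $|y_a|>2^k$. Consequently, the measure $\nu'':=\nu-\sum_a\nu_a'$ is nonnegative, and its total mass is $1/2$. We define
$$ \nu_a:=\nu_a'+p_a\nu''.$$
Then $\sum_a\nu_a=\nu$ and $\nu_a(\C)=p_a$. By (\ref{3.1}), (\ref{3.4}) and (\ref{3.6}),
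$$ \int z\,\nu_a(\dd z)-p_ay_a=p_a(\tilde y_a-y_a)-p_a\sum_{a'}p_{a'}(\tilde y_{a'}-y_{a'}),$$
so that (\ref{3.5}) and (\ref{3.1}) yield (\ref{3.2}). Finally, (\ref{3.3}) follows from $\nu''\le\nu$ and (\ref{3.4})--(\ref{3.6}).
\end{proof}

\section{Variational lemmas}\label{sec4}

For $0<\theta\le1$ we abbreviate
$$ \ell(\theta):=\log_2\frac{16}{\theta}.$$
Thus $\ell\ge4$, and $\theta^2\ell(\theta)$ is increasing in $\theta$. We begin by varying one product vector in the direction of another.

\begin{lemma}\label{L3}
Let $v=\alpha_1\otimes\dots\otimes\alpha_n$ and $w=\beta_1\otimes\dots\otimes\beta_n$ with unit vectors $\alpha_j,\beta_j\in H_j$. Let $\varepsilon\ge0$ and $0<\theta\le1$, and put $N_j:=\ell(\theta)\alpha_j\alpha_j^*+\beta_j\beta_j^*$. Then
$$ vv^*+\varepsilon(wv^*+vw^*)+2^{11m}(\varepsilon^2+\varepsilon\theta)\,N_1\otimes\dots\otimes N_m\otimes I\in\cL.$$
\end{lemma}

\begin{proof}
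Let $K:=\lceil\log_2(1/\theta)\rceil$, so that $2^{-K}\le\theta$ and $K+3\le\ell(\theta)$. Let $\nu$ be the measure of Lemma \ref{L2}.

We first consider one party $j\le m$ and omit its index. For a measurement $M$ put
$$ p_a:=\langle\alpha,M_a\alpha\rangle,\quad q_a:=\langle\beta,M_a\beta\rangle,\quad c_a:=\langle\alpha,M_a\beta\rangle,\quad t_a:=\tr(NM_a)=\ell(\theta)p_a+q_a.$$
Then $\sum_ap_a=\sum_aq_a=1$, $\sum_ac_a=\gamma:=\langle\alpha,\beta\rangle$, and $|c_a|^2\le p_aq_a$. Let $y_a:=c_a/p_a-\gamma$ if $p_a>0$, and $y_a:=0$ otherwise. In either case $p_ay_a=c_a-\gamma p_a$. Hence $\sum_ap_ay_a=0$, and
$$ \sum_ap_a|y_a|^2=\sum_{p_a>0}\frac{|c_a|^2}{p_a}-|\gamma|^2\le1,\qquad p_a(1+|y_a|^2)\le3p_a+2q_a\le2t_a.$$
Lemma \ref{L2} provides a decomposition $\nu=\sum_a\nu_a$, which depends on $M$. For each $z$ in the support of $\nu$, we define a response by
$$ r(a|M,z):=\frac{\nu_a(\{z\})}{\nu(\{z\})}.$$
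Further, let
$$ \tilde c_a:=\int(z+\gamma)\,\nu_a(\dd z),\qquad s_a:=\int|z+\gamma|^2\,\nu_a(\dd z).$$
Since $\nu$ does not depend on $M$, both $\tilde c$ and $s$ are rules, and so is $c$. By (\ref{3.3}),
$$ \int|z|^2\,\nu_a(\dd z)\le192(K+3)p_a+256q_a\le256\,t_a.$$
Together with (\ref{3.2}) and $|z+\gamma|^2\le2|z|^2+2$, this gives
\begin{equation}\label{4.1}
|c_a|\le t_a,\qquad|c_a-\tilde c_a|\le\theta t_a,\qquad|\tilde c_a|\le2t_a,\qquad0\le s_a\le2^{10}t_a.
\end{equation}

Now we combine the parties. We write $p_j,c_j,\tilde c_j,s_j,t_j$ for the above quantities of the $j$th party, evaluated at $(a_j|M^j)$, and $\gamma_j:=\langle\alpha_j,\beta_j\rangle$. Let the hidden variable be $\xi=(z_1,\dots,z_m)\in({\rm supp}\,\nu)^m$. The $j$th party uses the response belonging to $z_j$, and
$$ \tau_\xi:=\nu^{\otimes m}(\{\xi\})\,\phi_\xi\phi_\xi^*,\qquad\mbox{where}\quad\phi_\xi:=\alpha_n+\varepsilon\prod_{j=1}^m(z_j+\gamma_j)\,\beta_n.$$
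This is a hidden state model of the family
$$ \Phi=p_1\cdots p_m\,\alpha_n\alpha_n^*+2\varepsilon\re(\tilde c_1\cdots\tilde c_m\,\beta_n\alpha_n^*)+\varepsilon^2s_1\cdots s_m\,\beta_n\beta_n^*.$$
The family of the operator $vv^*+\varepsilon(wv^*+vw^*)$ is
$$ \Psi=p_1\cdots p_m\,\alpha_n\alpha_n^*+2\varepsilon\re(c_1\cdots c_m\,\beta_n\alpha_n^*).$$
Their difference is
$$ \Psi-\Phi=2\varepsilon\sum_{k=1}^m\re\big(\tilde c_1\cdots\tilde c_{k-1}(c_k-\tilde c_k)c_{k+1}\cdots c_m\,\beta_n\alpha_n^*\big)-\varepsilon^2s_1\cdots s_m\,\beta_n\beta_n^*.$$
By (\ref{4.1}), this is a linear combination of families $\re(h_1\cdots h_mB)$ as in Lemma \ref{L1}, with nonnegative coefficients of sum
$$ 2\varepsilon\theta(2^m-1)+2^{10m}\varepsilon^2\le2^{10m}(\varepsilon^2+\varepsilon\theta).$$
Lemma \ref{L1} shows that $\Psi-\Phi+2^{11m}(\varepsilon^2+\varepsilon\theta)t_1\cdots t_mI$ has a hidden state model. We add $\Phi$ and note that $t_1\cdots t_mI$ is the family of $N_1\otimes\dots\otimes N_m\otimes I$.
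\end{proof}

Next, we vary all product vectors of a separable state simultaneously. We put
$$ C:=2^{12m+1}D.$$

\begin{lemma}\label{L4}
Let $\sigma$ be a separable state, let $0<\theta\le1$, and let $X$ be an operator on $H$ with $\|X\sigma^{1/2}\|_2\le\theta$. Then
$$ \sigma+X\sigma+\sigma X^*+C\theta^2\ell(\theta)^mI\in\cL.$$
\end{lemma}

\begin{proof}
Let $v\ne0$ be a product vector, and let $w\in H$ be arbitrary. We claim that
\begin{equation}\label{4.2}
vv^*+wv^*+vw^*+2^{12m}D\,\ell(\theta)^m\big(|w|^2+\theta|v||w|\big)I\in\cL.
\end{equation}
We may assume that $w\ne0$. Expanding $w$ in an orthonormal product basis, we write $w=\sum_kw_k$ with non-zero product vectors $w_k$ and $s:=\sum_k|w_k|\le\sqrt D\,|w|$. With $\hat v:=v/|v|$, $\hat w_k:=w_k/|w_k|$ and $\varepsilon:=s/|v|$ we have
$$ vv^*+wv^*+vw^*=|v|^2\sum_k\frac{|w_k|}{s}\big[\hat v\hat v^*+\varepsilon(\hat w_k\hat v^*+\hat v\hat w_k^*)\big].$$
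We apply Lemma \ref{L3} to each bracket. By (\ref{2.2}), each $N_j$ may be replaced by the larger operator $2\ell(\theta)I$. Since $|v|^2(\varepsilon^2+\varepsilon\theta)=s^2+\theta|v|s$, we arrive at (\ref{4.2}).

Now write $\sigma=\sum_iv_iv_i^*$ with finitely many non-zero product vectors $v_i$, and put $w_i:=Xv_i$. Then $\sum_i|v_i|^2=1$ and $\sum_i|w_i|^2=\tr(X\sigma X^*)\le\theta^2$, hence $\sum_i|v_i||w_i|\le\theta$. Summation of (\ref{4.2}) over the pairs $(v_i,w_i)$ finishes the proof.
\end{proof}

\section{Proof of existence}\label{sec5}

The noise term in Lemma \ref{L4} is of smaller order than $\theta$. If $\sigma$ is invertible, it can therefore be cancelled by a small change of $X$.

\medskip

\noindent{\em Proof of Theorem $\ref{T2}$}

Since $b\le2$, the logarithm in (\ref{1.2}) exceeds $1$, and hence $\theta:=2b\le1$. We have $\ell(\theta)=\log_2(8/b)$, so that (\ref{1.2}) implies
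\begin{equation}\label{5.1}
4C\sqrt D\,b\,\ell(\theta)^m\le\sqrt\lambda.
\end{equation}
By (\ref{2.1}), there is an operator $Y$ with $\|Y\|_2=b$ and $\rho=(\sigma^{1/2}+Y)(\sigma^{1/2}+Y)^*$. We define
$$ \eta:=C\theta^2\ell(\theta)^m,\qquad X:=Y\sigma^{-1/2}+\frac12(YY^*-\eta I)\sigma^{-1}.$$
Then
$$ \sigma+X\sigma+\sigma X^*+\eta I=\sigma+Y\sigma^{1/2}+\sigma^{1/2}Y^*+YY^*=\rho.$$
Using $\|YY^*\|_2\le b^2\le\eta\sqrt D$ and (\ref{5.1}), we get
$$ \|X\sigma^{1/2}\|_2\le b+\frac{b^2+\eta\sqrt D}{2\sqrt\lambda}\le b+\frac{4C\sqrt D\,b^2\ell(\theta)^m}{\sqrt\lambda}\le2b=\theta.$$
Lemma \ref{L4} now yields $\rho\in\cL$.\hfill$\Box$

\medskip

\noindent{\em Proof of Theorem $\ref{T1}$}

The set of separable states is closed. Hence $p_0:=p_{\rm sep}(\rho)$ is less than $1$, and $\sigma:=\rho(p_0)$ is separable. Its smallest eigenvalue is at least $(1-p_0)/D>0$. The left side of (\ref{1.2}) tends to zero with $b$. By Theorem \ref{T2}, the state $\rho(p)$ is local for all $p>p_0$ sufficiently close to $p_0$.\hfill$\Box$

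\medskip

The same argument applies to every continuous path of states which leaves the separable set at a state of full rank. For example, when the Gibbs state of a Hamiltonian on $H$ is cooled, nonlocality can set in only at a strictly lower temperature than entanglement. Further, Theorem \ref{T2} can be applied to $\sigma^{\otimes k}$, with each party holding its $k$ systems. Thus, for each $k$, all states sufficiently close to $\sigma$ remain local under joint measurements on $k$ copies. Particular entangled states with this property were constructed in \cite{ZC26b,SB26b}.

Popescu \cite{Pop95} discovered that a local bipartite state may become nonlocal after {\em local filtering}, that is, after passing from $\rho$ to a multiple of $(F\otimes G)\rho(F\otimes G)^*$. The first entangled states for which this does not happen were found by Hirsch, Quintino, Bowles, V\'ertesi, Brunner \cite{HQBVB16}; further ones appear in \cite{SB26b}. The next theorem shows that every entangled bipartite state, mixed with a suitable amount of white noise, is an example. It does not follow directly from Theorem \ref{T2}, because filters can make the smallest eigenvalue arbitrarily small.

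\begin{theorem}\label{T3}
Let $n=2$, and let $\sigma$ be a separable state of full rank. There is a neighbourhood of $\sigma$ in which every state $\rho$ satisfies $(F\otimes G)\rho(F\otimes G)^*\in\cL$ for all operators $F$ on $H_1$ and $G$ on $H_2$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the smallest eigenvalue of $\sigma$, and let $d:=\dim H_1$. We fix $\delta\in(0,1/d]$ so small that
$$ \eta:=2^{13}(d\delta)^2\ell(d\delta)\quad\mbox{satisfies}\quad\eta\sqrt D\le\frac12\lambda^{3/2}\delta.$$
Let $\|\rho-\sigma\|_2\le\frac12\lambda^{3/2}\delta$. Then $E:=\rho-\sigma-\eta I$ satisfies $\|E\|_2\le\lambda^{3/2}\delta$.

By the invariance properties of $\cL$ and the polar decomposition, we may assume that $G=I$ and $F=\sum_kf_ke_ke_k^*$, where $e_1,\dots,e_d$ is an orthonormal basis of $H_1$ and $f_1\ge\dots\ge f_d\ge0$. In a lexicographically ordered product basis of $H$, the operator $\tilde F:=F\otimes I$ is diagonal with nonincreasing entries. In this basis, let $\sigma=TT^*$ be the Cholesky decomposition, with $T$ lower triangular; thus $\|T\|\le1$ and $\|T^{-1}\|=\lambda^{-1/2}$. Write $T^{-1}E(T^{-1})^*=Z+Z^*$, where $Z$ is lower triangular with real diagonal. Then $\|Z\|_2\le\|E\|_2/\lambda$. The matrix $X:=TZT^{-1}$ is lower triangular, and
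$$ X\sigma+\sigma X^*=E,\qquad\|X\|_2\le\delta.$$
Since $X$ is lower triangular and the entries of $\tilde F$ do not increase, the coordinates of any $v\in H$ satisfy $|(\tilde FXv)_s|\le\sum_{t\le s}|X_{st}|\,|(\tilde Fv)_t|$. Hence $|\tilde FXv|\le\delta|\tilde Fv|$.

Let $\sigma=\sum_iv_iv_i^*$ with product vectors $v_i$. The vectors
$$ u_i:=\tilde Fv_i,\qquad w_{ik}:=(e_ke_k^*\otimes I)\tilde FXv_i$$
are product vectors, and
\begin{equation}\label{5.2}
|w_{ik}|\le\delta|u_i|,\qquad|w_{ik}|\le\delta f_k|v_i|.
\end{equation}
Moreover,
$$ \tilde F(\sigma+E)\tilde F=\sum_{i,k}\Big[\frac1d\,u_iu_i^*+w_{ik}u_i^*+u_iw_{ik}^*\Big].$$
A bracket with $w_{ik}=0$ belongs to $\cL$. To any other bracket we apply Lemma \ref{L3}, with the normalized vectors $u_i,w_{ik}$ and with $\varepsilon=\theta=d|w_{ik}|/|u_i|\le d\delta$. It shows that the bracket belongs to $\cL$ after addition of $R_{ik}\otimes I$, where
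$$ R_{ik}:=2^{12}\Big[\frac{\varepsilon^2\ell(\varepsilon)}{d}\tr_{H_2}(u_iu_i^*)+d\,|w_{ik}|^2e_ke_k^*\Big].$$
From (\ref{5.2}) and $\tr_{H_2}\sigma\le I$ we obtain
$$ \sum_{i,k}R_{ik}\le2^{12}\big[(d\delta)^2\ell(d\delta)\,F(\tr_{H_2}\sigma)F+d\delta^2F^2\big]\le\eta F^2.$$
By (\ref{2.2}), it follows that $\tilde F\rho\tilde F=\tilde F(\sigma+E)\tilde F+\eta F^2\otimes I\in\cL$.
\end{proof}

\section{A result on Bell witnesses}\label{sec6}

An {\em entanglement witness} is a Hermitian operator $W$ which is not positive semidefinite but satisfies $\langle v,Wv\rangle\ge0$ for all product vectors $v$. It is {\em optimal} if no non-zero positive semidefinite operator can be subtracted from it without destroying the latter property; see \cite{LKCH00}. As observed by Terhal \cite{Ter00}, a Bell inequality together with a choice of measurements defines an operator $W$ with $\tr(W\rho)\ge0$ for all local states $\rho$. A steering inequality gives an operator with this property for all states $\rho\in\cL$. The following theorem, which holds for all $n\ge2$, shows that no witness obtained in either way is optimal, and it names an operator that can be subtracted.

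\begin{theorem}\label{T4}
Let $W$ be a Hermitian operator with $\tr(W\rho)\ge0$ for all states $\rho\in\cL$. Then there is a number $c>0$ such that
$$ \langle v,(W-cW^2)v\rangle\ge0\quad\mbox{for all product vectors }v.$$
In particular, if $\sigma$ is separable and $\tr(W\sigma)=0$, then $W\sigma=0$.
\end{theorem}

\begin{proof}
We may assume that $\|W\|=1$. Let $v$ be a unit product vector with $Wv\ne0$, and let $0<\theta\le1$. We apply Lemma \ref{L4} to $\sigma=vv^*$ and $X=-\theta W/|Wv|$. Since $X\sigma X^*\le\theta^2I$, the resulting element of $\cL$ is at least $(I+X)\sigma(I+X)^*$ and hence is a nonnegative multiple of a state. Pairing it with $W$ gives
\begin{equation}\label{6.1}
\langle v,Wv\rangle\ge2\theta|Wv|-CD\theta^2\ell(\theta)^m.
\end{equation}

Let $t_0$ be the maximum of $|Wv|$ over all unit product vectors. These vectors span $H$, hence $0<t_0\le1$. For $0<t\le t_0$ we define
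$$ \varphi(t):=\min\{\langle v,Wv\rangle: v\mbox{ a unit product vector},\ |Wv|\ge t\}.$$
The function $\varphi$ is nondecreasing, and it is positive, by (\ref{6.1}) with small $\theta$. For any $\kappa>0$, the choice $\theta=t^{1+\kappa}$ shows that
\begin{equation}\label{6.2}
\varphi(t)\ge t^{2+\kappa}\quad\mbox{for all sufficiently small }t.
\end{equation}
By the Tarski--Seidenberg theorem, $\varphi$ is semialgebraic. The germ at $0$ of a semialgebraic function is given by a Puiseux series (\cite[Sect. 3.3]{BPR06}). Thus $\varphi(t)/t^q$ has a finite positive limit as $t\to0$, for some rational $q$. Since (\ref{6.2}) holds for every $\kappa>0$, we have $q\le2$. Hence there is $c>0$ with $\varphi(t)\ge ct^2$ on $(0,t_0]$. This gives $\langle v,Wv\rangle\ge c|Wv|^2$ for all product vectors $v$, which is the first assertion. The second follows by applying it to the vectors in a decomposition of $\sigma$.
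\end{proof}

\section{A sharpness result}\label{sec7}

Let $H=\C^2\otimes\C^2$, with the standard product basis $e_{00},e_{01},e_{10},e_{11}$. For $0<\lambda\le1/16$, consider the states
$$ \sigma_\lambda:={\rm diag}\Big(\frac12-\lambda,\lambda,\lambda,\frac12-\lambda\Big),\qquad\rho_\lambda:=\sigma_\lambda+\sqrt{2\lambda}\,(e_{00}e_{11}^*+e_{11}e_{00}^*).$$
The state $\sigma_\lambda$ is separable, with smallest eigenvalue $\lambda$. The two states commute, and comparison of their eigenvalues gives $\|\rho_\lambda^{1/2}-\sigma_\lambda^{1/2}\|_2^2\le4\lambda/(\frac12-\lambda)$. Their Bures distance is therefore less than $4\sqrt\lambda$.

With the Pauli matrices $P_x,P_z$, the state $\rho_\lambda$ has the expectation $1-4\lambda$ for $P_z\otimes P_z$ and $\sqrt{8\lambda}$ for $P_x\otimes P_x$. Let the first party measure $P_z$ or $P_x$, and the second $\cos\psi\,P_z\pm\sin\psi\,P_x$. For a suitable angle $\psi$, the CHSH expression \cite{CHSH69} takes the value
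$$ 2\sqrt{(1-4\lambda)^2+8\lambda}=2\sqrt{1+16\lambda^2}>2.$$
Thus $\rho_\lambda$ is not local. It follows that $\sqrt\lambda$ in (\ref{1.2}) cannot be replaced by a constant times $\lambda^\kappa$ with $\kappa<1/2$. Letting $\lambda\to0$, we also obtain a singular separable state which is a limit of nonlocal states.

For two qubits, Theorem \ref{T4} settles the singular case for hidden state models.

\begin{theorem}\label{T5}
A separable state $\sigma$ on $\C^2\otimes\C^2$ has a neighbourhood in which all states have a hidden state model if and only if its kernel contains no non-zero product vector.
\end{theorem}

\begin{proof}
Suppose that the kernel contains no such vector. Then its dimension is at most one, since every two-dimensional subspace of $\C^2\otimes\C^2$ contains a non-zero product vector. Assume that $\sigma$ is not an interior point of the convex cone $\cL$. Then there is a Hermitian operator $W\ne0$ with $\tr(WA)\ge0$ for all $A\in\cL$ and $\tr(W\sigma)=0$. By Theorem \ref{T4}, $W\sigma=0$. Hence $W$ is a non-zero multiple of $xx^*$, where $x$ spans the kernel of $\sigma$ and has Schmidt coefficients $s_1,s_2>0$.

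Let $\Gamma$ denote the transposition of the second factor. It preserves $\cL$ and the set of separable states, so Theorem \ref{T4} also gives $W^\Gamma\sigma^\Gamma=0$. But $(xx^*)^\Gamma$ has the eigenvalues $s_1^2,s_2^2,\pm s_1s_2$ and is thus invertible. This contradicts $\sigma\ne0$.

For the converse we use the following result of \cite{SB26a,ZC26a}, in the form stated in \cite[Thm. 1]{SB26b}. If a bipartite state $\rho$ with invertible marginals satisfies $\rho(\alpha\otimes\beta)=0$ and $\langle\alpha'\otimes\beta,\rho(\alpha\otimes\beta')\rangle\ne0$ for some vectors $\alpha,\beta,\alpha',\beta'$, then $\rho$ is steerable. Suppose that $\sigma(\alpha\otimes\beta)=0$ with unit vectors $\alpha,\beta$, and choose unit vectors $\alpha'\perp\alpha$ and $\beta'\perp\beta$. Put $x:=(\alpha'\otimes\beta+\alpha\otimes\beta')/\sqrt2$. The state $(1-t)\sigma+t\,xx^*$ satisfies these assumptions for all $t\in(0,1)$, with at most one exception. Therefore $\sigma$ is a limit of states without a hidden state model.
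\end{proof}

\end{document}
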